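\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{lemmapp}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hc}{\mathrm{H}^1}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}

\title{Finite differences and extensions between $p$-adic and mod $p$
principal series of $G(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

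\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Context}

Fix a split connected reductive group $G\neq1$ over a finite extension $F$ of
$\Qp$, and a $p$-adic coefficient field $E$, finite over $\Qp$, with residue
field $k_E$. Extensions between principal series of $G(F)$, over $E$ or over
$k_E$, enter the $p$-adic Langlands programme through the work of Breuil and
Herzig on ordinary Galois representations \cite{BH}. The case of $\GL_2$ goes
back to \cite{Col,Em,BP}. For general $G$, Hauseux determined these extensions
in the generic case \cite[Th\'eor\`emes 1.1 and 1.2]{H16}, and later removed
his hypotheses on $G$ \cite{H17}.

Hauseux computes Emerton's derived ordinary parts of a principal series modulo
powers of $p$, by following a Hecke action through Hochschild--Serre spectral
sequences. He then passes to the limit, and imports the non-split extensions
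from $\GL_2(\Qp)$. For coefficients of characteristic $p$, Heyer \cite{Hey}
gave another approach, valid in all degrees, through a geometrical lemma in
the derived category of smooth representations. The two approaches are related
by the second adjointness theorem of \cite{HMS}.

This article gives an elementary proof of Hauseux's two theorems. It works
with $1$-cocycles only, treats $E$ and $k_E$ at once, and constructs the
non-split extensions instead of quoting the case of $\GL_2(\Qp)$. Its outside
inputs are the structure theory of split groups and the Hahn--Banach and open
mapping theorems.

\subsection*{Main results}

Let $T\subset B$ be a split maximal torus and a Borel subgroup of $G$, with
opposite Borel subgroup $B^-$, simple roots $\Delta$ and simple reflections
$s_\alpha$. Let $K$ be either $E$ or $k_E$. A \emph{character} is a continuous
homomorphism to $K^\times$, required to be unitary if $K=E$. We write
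$\varepsilon:\Qp^\times\to K^\times$ for the character $x\mapsto x|x|_p$, or
for its reduction. For a character $\chi$ of $T(F)$, let
$I(\chi)=\Ind_{B^-(F)}^{G(F)}\chi$ be its continuous induction. The groups
$\Ext^1$ are those of admissible unitary Banach representations if $K=E$, and
of admissible smooth representations if $K=k_E$.

\begin{theo}[Hauseux]\label{theo:1}
Assume that $F=\Qp$, that $G$ has connected centre and that its derived group
is simply connected. Let $\theta$ be the sum of the fundamental weights, and
put $\chi_\theta=\chi\cdot(\varepsilon^{-1}\circ\theta)$. Let $\chi,\chi'$ be
characters of $T(\Qp)$.
\begin{enumerate}[(i)]
\item The space $\Ext^1_{G(\Qp)}(I(\chi'_\theta),I(\chi_\theta))$ is non-zero
exactly when $\chi'=\chi$ or $\chi'=s_\alpha(\chi)$ for some
$\alpha\in\Delta$.
\item It has dimension $1$ when $\chi'=s_\alpha(\chi)\neq\chi$ with
$\alpha\in\Delta$.
\item If $s_\alpha(\chi)\neq\chi$ for every $\alpha\in\Delta$, induction gives
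\[
\Ext^1_{T(\Qp)}(\chi_\theta,\chi_\theta)\iso
\Ext^1_{G(\Qp)}(I(\chi_\theta),I(\chi_\theta)).
\]
\end{enumerate}
\end{theo}

\begin{theo}[Hauseux]\label{theo:2}
Assume that $F\neq\Qp$, and let $\chi,\chi'$ be characters of $T(F)$.
\begin{enumerate}[(i)]
\item The space $\Ext^1_{G(F)}(I(\chi'),I(\chi))$ is non-zero exactly when
$\chi'=\chi$.
\item Induction gives
$\Ext^1_{T(F)}(\chi,\chi)\iso\Ext^1_{G(F)}(I(\chi),I(\chi))$.
\end{enumerate}
\end{theo}

Both follow from one statement, which needs no hypothesis on $G$ or $F$ and
also contains \cite[Th\'eor\`eme 1.1]{H17}. Put
\[
\Delta(\chi',\chi)=
\begin{cases}
\{\alpha\in\Delta\mid\chi'=s_\alpha(\chi)\cdot(\varepsilon^{-1}\circ\alpha)\}
&\text{if }F=\Qp,\\
\emptyset&\text{if }F\neq\Qp.
\end{cases}
\]

\begin{theo}\label{theo:3}
For all characters $\chi,\chi'$ of $T(F)$ there is an exact sequence
\[
0\to\Ext^1_{T(F)}(\chi',\chi)\to\Ext^1_{G(F)}(I(\chi'),I(\chi))\to
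K^{\Delta(\chi',\chi)},
\]
whose first map is given by induction. The last map is onto if
$\chi'\neq\chi$.
\end{theo}

\subsection*{Methods used}

By Frobenius reciprocity, an extension is the class of a cocycle $c$ of
$B^-(F)$ with values in measures on the flag variety. Section~\ref{sec:2}
filters these measures by Bruhat cells.

Section~\ref{sec:3} contains the main observation. On a cell $\Qp^d$ with
$d\geq1$, the class of $c$ is determined by the image of a single measure
$c(u)$ on $(\Qp/\Zp)\times\Qp^{d-1}$, where $u$ is a unit translation. This
image is invariant under the translations commuting with $u$. If $d\geq2$ it
vanishes, because $\Qp$ carries no invariant $K$-valued measure. If $d=1$ it
is a multiple of the counting measure on $\Qp/\Zp$, and we call the multiple
the residue of $c$. This gives the exact sequence.

Section~\ref{sec:4} produces a cocycle with residue $1$ from the formula
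\[
c(x)(\varphi)=\lim_{k\to\infty}\ \sum_{a\in p^{-k}\Z,\ 0\leq a<x}\varphi(a)
\qquad(x\in\Z[1/p],\ x\geq0).
\]
Section~\ref{sec:5} deduces the theorems. We do not compute derived ordinary
parts or higher extension groups, which are also studied in \cite{H16}.

Several ingredients are borrowed. Combining Frobenius reciprocity with the
Bruhat filtration is the strategy of the geometrical lemma \cite{BZ}, and it
is also Heyer's. In characteristic $p$ the filtration appears in
\cite{Vig,H16}, and the fact that a cell contributes in degree equal to its
dimension over $\Qp$ is Hauseux's. Describing the restriction to a Borel
subgroup by measures on $\Qp$ is familiar for $\GL_2(\Qp)$ from
\cite{Ber,Col}. The indefinite sum is a classical consequence of Mahler's
expansion \cite{Mah}. Our contribution is the direct treatment of the cocycles
in Sections~\ref{sec:3} and~\ref{sec:4}.

\subsection*{Notation and conventions}

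From now on $G$ and $T$ also denote their groups of $F$-points. We put
$P=B^-(F)=U\rtimes T$ and $X=G/P$. Characters of $T$ are inflated to $P$. The
Weyl group is $W$, its length function is $\ell$, and $\dot w\in G$ represents
$w\in W$. The root subgroup of a root $\gamma$ is $U_\gamma\cong F$.

We give $k_E$ the trivial absolute value. A Banach space over $k_E$ means a
vector space in which all non-zero vectors have norm $1$. For a locally
profinite space $S$, let $\C_0(S)$ be the Banach space of continuous functions
$S\to K$ tending to $0$ at infinity. A \emph{measure} on $S$ is a continuous
linear form on $\C_0(S)$. The Hahn--Banach and open mapping theorems hold over
$E$ \cite[\S\S8--9]{Sch} and are trivial over $k_E$.

A \emph{representation} is a Banach space with a continuous linear action that
preserves some norm defining the topology. Over $k_E$ this means a smooth
representation. We define $\Ext^1$ by short exact sequences of
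representations. Admissibility can be ignored, since an extension of two
admissible representations is admissible. Over $E$ this is seen by dualising,
and over $k_E$ by left exactness of invariants.

We realise $I(\chi)$ as the space of continuous $f:G\to K$ with
$f(gb)=\chi(b)^{-1}f(g)$ for $b\in P$, with $G$ acting by left translation.
The substitution $g\mapsto g^{-1}$ gives the model used in \cite{H16}. We
write $\ev(f)=f(1)$. The characters $\chi,\chi'$ are fixed in
Sections~\ref{sec:2}--\ref{sec:4}, and $\psi=\chi\chi'^{-1}$.

\numberwithin{theo}{subsection}

\section{The Bruhat filtration on measures}\label{sec:2}

We first translate extensions into cocycles of $P$. We then filter their
module of coefficients by the cells of $X$.

\subsection{Extensions and cocycles}

Let $M$ be the continuous dual of a representation $V$ of a group $\Gamma$. By
a \emph{cocycle} we always mean a map $c:\Gamma\to M$ satisfying
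$c(gh)=c(g)+gc(h)$, which is bounded in norm and such that $g\mapsto c(g)(f)$
is continuous for each $f\in V$. The coboundaries
$\partial\mu:g\mapsto(g-1)\mu$ are cocycles. The quotient is denoted by
$\Hc(\Gamma,M)$.

A short exact sequence of representations has an exact dual
$0\to M'\to M\to M''\to0$. If $M''$ has no non-zero $\Gamma$-invariants, the
usual diagram chase gives an exact sequence
\begin{equation}\label{eq:les}
0\to\Hc(\Gamma,M')\to\Hc(\Gamma,M)\to\Hc(\Gamma,M'').
\end{equation}
We shall also use that
\begin{equation}\label{eq:div}
\text{every bounded additive map $F\to K$ is zero,}
\end{equation}
because its image is bounded and $p$-divisible.

Let $Z\subset X$ be locally closed and $P$-stable. Let $V(Z)$ be the space of
continuous functions $f$ on the inverse image of $Z$ in $G$ such that
$f(gb)=\chi'(b)^{-1}f(g)$ for $b\in P$ and $|f|$ tends to $0$ at infinity on
$Z$. Let $D(Z)$ be its continuous dual, with the action
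\[
(b\mu)(f)=\chi(b)\,\mu(b^{-1}f)\qquad(b\in P).
\]
Thus $V(X)=I(\chi')$. If $o\in X$ is the base point, $D(\{o\})$ is the line
$K\ev$, on which $P$ acts by $\psi$.

\begin{prop}\label{prop:cocycle}
There are isomorphisms
\[
\Ext^1_T(\chi',\chi)\cong\Hc(P,K\ev),\qquad
\Ext^1_G(I(\chi'),I(\chi))\cong\Hc(P,D(X)),
\]
under which induction corresponds to the inclusion $K\ev\subset D(X)$.
\end{prop}

\begin{proof}
Let $0\to\chi\to\F\to V\to0$ be an extension of representations of $P$ or of
$T$. Choose a continuous linear retraction $\rho:\F\to K$. Then
$c(b)=\chi(b)\,\rho\circ b^{-1}-\rho$ factors through $V$ and is a cocycle
with values in $V^*\otimes\chi$. Changing $\rho$ changes $c$ by a coboundary.
Conversely, a cocycle $c$ defines an action on $K\oplus V$ by
\[
b^{-1}(y,f)=\bigl(\chi(b)^{-1}(y+c(b)(f)),\ b^{-1}f\bigr).
\]
This action is uniformly bounded and has continuous orbit maps, so it is a
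representation. Hence $\Ext^1(V,\chi)=\Hc(V^*\otimes\chi)$, naturally in $V$.

For $V=\chi'$, a cocycle of $P$ vanishes on $U$ by \eqref{eq:div}, so it
factors through $T$. This gives the first isomorphism. For $V=I(\chi')$,
Shapiro's lemma (Lemma~\ref{lemm:shapiro}) gives the second, together with the
compatibility.
\end{proof}

\subsection{The filtration and its graded pieces}

We recall the Bruhat decomposition \cite[II.1 and II.13]{Jan}. The space $X$
is the disjoint union of the cells $X_w=P\dot wP/P$. The boundary of $X_w$
lies in cells of smaller length. The set
$\Phi_w=\{\gamma<0\mid w^{-1}\gamma>0\}$ has $\ell(w)$ elements. The product
of the $U_\gamma$ for $\gamma\in\Phi_w$, taken in any order, is a
homeomorphism onto a subgroup $U_w\subset U$, and $v\mapsto v\dot wP$ is a
homeomorphism $U_w\to X_w$. Consequently
\begin{equation}\label{eq:cell}
V(X_w)\cong\C_0(U_w),\qquad f\mapsto\bigl(v\mapsto f(v\dot w)\bigr).
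\end{equation}
So $D(X_w)$ is the space of measures on $U_w$, on which $U_w$ acts by left
translation.

The map $G\to X$ has local sections and $X$ is profinite, so it has a
continuous section $\sigma$. Then $f\mapsto f\circ\sigma$ identifies $V(Z)$
with $\C_0(Z)$. Let $Y'\subset Y$ be closed and $P$-stable. Restriction
$V(Y)\to V(Y')$ has kernel $V(Y-Y')$. It is onto, because locally constant
functions on $Y'$ are dense and extend to $Y$ with the same norm. Dually,
\begin{equation}\label{eq:excision}
0\to D(Y')\to D(Y)\to D(Y-Y')\to0
\end{equation}
is exact.

\subsubsection*{Conclusion}

Let $X_{\leq i}$ be the union of the cells of length at most $i$. It is
closed, and the cells of length $i$ are open in it. For $i\geq1$ we obtain
exact sequences
\begin{equation}\label{eq:fil}
0\to D(X_{\leq i-1})\to D(X_{\leq i})\to\bigoplus_{\ell(w)=i}D(X_w)\to0,
\end{equation}
and $D(X_{\leq0})=K\ev$.

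\section{Cohomology of a cell}\label{sec:3}

We solve the difference equation for functions and for measures on $\Qp$. This
is enough to bound $\Hc(P,D(X_w))$ for every $w\neq1$.

\subsection{Finite differences}

\begin{lemm}\label{lemm:sum}
For each continuous $h:\Zp\to K$ there is a unique continuous
$\Sigma h:\Zp\to K$ with $\Sigma h(n)=h(0)+\dots+h(n-1)$ for all integers
$n\geq0$. It satisfies $\Sigma h(0)=0$, $\Sigma h(y+1)-\Sigma h(y)=h(y)$ and
$\|\Sigma h\|\leq\|h\|$.
\end{lemm}

\begin{proof}
Given $\delta>0$, choose $m$ such that $\|p^mh\|\leq\delta$ and $h$ varies by
at most $\delta$ on each class modulo $p^m$. A block of $p^{2m}$ consecutive
integers meets each class $p^m$ times, so the sum of $h$ over the block has
absolute value at most $\delta$. The partial sums are therefore uniformly
continuous for the $p$-adic topology. The rest follows by density.
\end{proof}

Let $S$ be locally profinite. Choose representatives $a$ for $\Qp/\Zp$ and,
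for $\varphi\in\C_0(\Qp\times S)$, apply the lemma to each function
$y\mapsto\varphi(a+y,s)$. By the norm bound, this defines a bounded operator
on $\C_0(\Qp\times S)$, still denoted by $\Sigma$. Let $\tau$ be translation
by $1$ in the first variable. For a measure $\nu$, let $\nu_\flat$ be its
image under the proper map $\Qp\times S\to(\Qp/\Zp)\times S$.

\begin{lemm}\label{lemm:diff}
Let $\nu$ be a measure on $\Qp\times S$.
\begin{enumerate}[(i)]
\item If $\tau\nu=\nu$, then $\nu=0$.
\item If $\nu_\flat=0$, then $\nu=(\tau-1)(\nu\circ\Sigma)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $\nabla\varphi(x,s)=\varphi(x+1,s)-\varphi(x,s)$. Then
$(\tau-1)\nu=\nu\circ\nabla$ and $\nabla\Sigma=\mathrm{id}$, which gives (i).
The function $\Sigma\nabla\varphi-\varphi$ is killed by $\nabla$. It is thus
invariant under $\Z$, and by continuity under $\Zp$. If $\nu_\flat=0$, then
$\nu$ kills this function, which gives (ii).
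\end{proof}

\subsection{Computations on the graded pieces}

When $F=\Qp$ and $\alpha\in\Delta$, we use the homomorphism
$\mathrm{SL}_2\to G$ attached to $\alpha$. Let $u_\alpha(x)\in U_{-\alpha}$
and $\dot s_\alpha$ be the images of
$\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. We identify
$U_{s_\alpha}=U_{-\alpha}$ with $\Qp$ through $u_\alpha$, and write $c(x)$ for
$c(u_\alpha(x))$. The \emph{residue} of a cocycle $c$ of $U_{-\alpha}$ or of
$P$, with values in $D(X_{s_\alpha})$, is
\[
r(c)=c(1)(1_{\Zp}).
\]
It vanishes on coboundaries, since $1_{\Zp}$ is invariant under translation
by $1$.

\begin{prop}\label{prop:cell}
Let $w\neq1$, let $d=[F:\Qp]\,\ell(w)$, and let $\Gamma$ be $U_w$ or $P$.
\begin{enumerate}[(i)]
\item The space $D(X_w)$ has no non-zero $\Gamma$-invariants.
\item If $d\geq2$, then $\Hc(\Gamma,D(X_w))=0$.
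\item If $d=1$, a cocycle $c:\Gamma\to D(X_w)$ with $r(c)=0$ is the coboundary
of $c(1)\circ\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\gamma\in\Phi_w$ whose height has maximal absolute value. If
$\ell(w)=1$, put $H=U_\gamma$. Otherwise choose another $\gamma'\in\Phi_w$ and
put $H=U_\gamma U_{\gamma'}$. No $i\gamma+j\gamma'$ with $i,j\geq1$ is a root,
since it would lie in $\Phi_w$ and contradict the choice of $\gamma$. So in
both cases $H$ is a commutative group $\Qp^e$, with $e\geq\min(d,2)$. Placing
these root subgroups first in the product, we get a homeomorphism
$U_w\cong\Qp^d$ under which $H$ translates the first $e$ coordinates. Let
$u\in H$ be the translation by $1$ of the first coordinate. By
Lemma~\ref{lemm:diff}(i), $u$ fixes no non-zero element of $D(X_w)$. This
proves (i).

Let $c$ be a cocycle. For $v\in H$, the relation $uv=vu$ gives
\[
(v-1)c(u)=(u-1)c(v).
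\]
The right side has zero image on $(\Qp/\Zp)\times\Qp^{d-1}$. Hence
$c(u)_\flat$ is invariant under $H$. If $d\geq2$, Lemma~\ref{lemm:diff}(i)
applied to the second coordinate gives $c(u)_\flat=0$. If $d=1$, then
$c(u)_\flat$ gives the same mass $r(c)$ to every point of the discrete space
$\Qp/\Zp$, so it vanishes when $r(c)=0$. In both cases
Lemma~\ref{lemm:diff}(ii) shows that the cocycle
$c'=c-\partial(c(u)\circ\Sigma)$ vanishes at $u$.

It remains to show that $c'=0$. Suppose that $c'$ vanishes on a subgroup
$\Gamma'$ containing $u$, and that $g\in\Gamma$ normalises $\Gamma'$. Then
\[
u\,c'(g)=c'(ug)=c'(g\cdot g^{-1}ug)=c'(g),
\]
so $c'(g)=0$. Now $\Gamma\cap U$ is nilpotent and normal in $\Gamma$. If
$(Z_i)$ is its upper central series, each term of the chain
\[
u^{\Z}\subset u^{\Z}Z_1\subset u^{\Z}Z_2\subset\dots\subset\Gamma\cap U
\subset\Gamma
\]
is normal in the next. Hence $c'$ vanishes on all of them.
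\end{proof}

\subsubsection*{Action of the torus}

Let $F=\Qp$ and $\alpha\in\Delta$. For $t\in T$ we have
$t^{-1}u_\alpha(x)t=u_\alpha(\alpha(t)x)$. So if $c$ is a cocycle of
$U_{-\alpha}$ with values in some $D(Z)$, then so is
\[
c^t(x)=t\,c(\alpha(t)x).
\]

\begin{lemm}\label{lemm:torus}
For a cocycle $c:U_{-\alpha}\to D(X_{s_\alpha})$ we have
$r(c^t)=\kappa_\alpha(t)\,r(c)$, where
$\kappa_\alpha=\chi\cdot s_\alpha(\chi')^{-1}\cdot(\varepsilon\circ\alpha)$.
The character $\kappa_\alpha$ is trivial exactly when
$\alpha\in\Delta(\chi',\chi)$.
\end{lemm}

\begin{proof}
For $a\in\Qp^\times$ put $R(a)=c(a)(1_{a\Zp})$. The map
$y\mapsto c(ay)(1_{a\Zp})$ is additive and continuous on $\Zp$, so
$R(ay)=yR(a)$ for $y\in\Zp^\times$. Next,
$c(pa)=\sum_{j=0}^{p-1}u_\alpha(ja)c(a)$, and the sets $-ja+pa\Zp$ partition
$a\Zp$, so $R(pa)=R(a)$. Therefore $R(a)=\varepsilon(a)\,r(c)$.

If $f$ corresponds to $\varphi$ under \eqref{eq:cell}, then $t^{-1}f$
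corresponds to $x\mapsto s_\alpha(\chi')(t)^{-1}\varphi(\alpha(t)^{-1}x)$.
Hence
\[
r(c^t)=\chi(t)\,s_\alpha(\chi')(t)^{-1}R(\alpha(t))=\kappa_\alpha(t)\,r(c).
\]
The last assertion follows on applying $s_\alpha$ to $\kappa_\alpha$.
\end{proof}

If $c$ is the restriction of a cocycle $C$ of $P$, expanding $C$ on both sides
of $t\,u_\alpha(\alpha(t)x)=u_\alpha(x)t$ gives $c^t-c=\partial(C(t))$. So
$r(C)=\kappa_\alpha(t)\,r(C)$ for all $t$, and $r(C)=0$ unless
$\alpha\in\Delta(\chi',\chi)$.

\subsubsection*{Conclusion}

For any $F$ and any $w\neq1$, we have $\Hc(P,D(X_w))=0$ unless $w=s_\alpha$
with $\alpha\in\Delta(\chi',\chi)$. In that case the residue embeds
$\Hc(P,D(X_w))$ in $K$.

\section{The cocycle attached to a simple root}\label{sec:4}

In this section $F=\Qp$, $\alpha\in\Delta$, and $Y_\alpha$ is the closed set
$\{o\}\cup X_{s_\alpha}$. We construct a cocycle of residue $1$ with values in
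$D(Y_\alpha)$, first on $U_{-\alpha}$ and then on $P$. A bar denotes the image
under the surjection in the sequence
\[
0\to K\ev\to D(Y_\alpha)\to D(X_{s_\alpha})\to0
\]
given by \eqref{eq:excision}.

\subsection{Construction on the root subgroup}

\begin{prop}\label{prop:root}
There is a cocycle $c:U_{-\alpha}\to D(Y_\alpha)$ with $r(\bar c)=1$.
\end{prop}

\begin{proof}
For $f\in V(Y_\alpha)$ put $\varphi(x)=f(u_\alpha(x)\dot s_\alpha)$. For
$k\geq0$ and $x\in p^{-k}\Zp$, define
\[
S_k(x,\varphi)=\Sigma\bigl[y\mapsto\varphi(p^{-k}y)\bigr](p^kx).
\]
This is continuous in $x$ and bounded by $\|f\|$. When $p^kx$ is an integer
$\geq0$, it is the sum of the $\varphi(a)$ for $a\in p^{-k}\Z$ with
$0\leq a<x$. The following identities are clear for such sums, and hold by
density wherever their terms are defined:
\begin{align}
S_k(x+x',\varphi)&=S_k(x,\varphi)+S_k(x',\varphi(x+\cdot)),
\label{eq:chasles}\\
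S_k(x,\varphi)-S_{k-1}(x,\varphi)&=\Sigma h_k(p^kx).\label{eq:step}
\end{align}
Here $h_k(y)=\varphi(p^{-k}y)$ on $\Zp^\times$, and $h_k=0$ on $p\Zp$.

We show that $S_k$ converges. Let $u^+(y)\in G$ be the image of
$\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$, and let
$\eta=\chi'\circ\alpha^\vee$. For $x\neq0$, the identity
\[
\begin{pmatrix}1&0\\x&1\end{pmatrix}\begin{pmatrix}0&1\\-1&0\end{pmatrix}
=\begin{pmatrix}1&1/x\\0&1\end{pmatrix}\begin{pmatrix}1/x&0\\-1&x\end{pmatrix}
\]
gives $\varphi(x)=\eta(x)f(u^+(1/x))$. Let $h$ be equal to $\eta$ on
$\Zp^\times$ and to $0$ on $p\Zp$. Since $\eta$ is unitary and $f$ is
continuous at $1$, we get $\|h_k-f(1)\eta(p)^{-k}h\|\to0$. Moreover
$\Sigma h(p^kx)\to\Sigma h(0)=0$, uniformly for $x$ in a compact set. So
\eqref{eq:step} tends to $0$ uniformly on compact sets. As $K$ is complete and
ultrametric, the limit
\[
c(x)(f)=\lim_{k\to\infty}S_k(x,\varphi)
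\]
exists. It is continuous in $x$, linear in $f$ and bounded by $\|f\|$.

The function attached to $u_\alpha(x)^{-1}f$ is $\varphi(x+\cdot)$, so
\eqref{eq:chasles} gives the cocycle relation. Finally $S_k(1,1_{\Zp})=1$ for
all $k$, since only $a=0$ contributes.
\end{proof}

\subsection{Extension to the Borel subgroup}

\begin{prop}\label{prop:borel}
If $\alpha\in\Delta(\chi',\chi)$ and $\chi'\neq\chi$, then $c$ extends to a
cocycle $P\to D(Y_\alpha)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemm:torus}, $\bar c^{\,t}-\bar c$ has residue $0$ for each
$t\in T$. By Proposition~\ref{prop:cell},
\[
\bar c^{\,t}-\bar c=\partial\mu_t,\qquad
\mu_t=(\bar c^{\,t}(1)-\bar c(1))\circ\Sigma,
\]
and $\mu_t$ is the only solution in $D(X_{s_\alpha})$. Since
$(\partial\mu)^t=\partial(t\mu)$, uniqueness gives
$\mu_{tt'}=\mu_t+t\mu_{t'}$. The formula shows that $\mu_t$ is bounded and
that $t\mapsto\mu_t(f)$ is continuous. So $t\mapsto\mu_t$ is a cocycle of $T$.

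We lift this cocycle to $D(Y_\alpha)$. Choose $t_0\in T$ with
$\lambda=\psi(t_0)\neq1$. The operator $t_0-\lambda$ kills $\ev$, so it
induces a $T$-equivariant map $j:D(X_{s_\alpha})\to D(Y_\alpha)$. This map
preserves cocycles, being the transpose of the bounded map
$f\mapsto\chi(t_0)t_0^{-1}f-\lambda f$ from $V(Y_\alpha)$ to
$V(X_{s_\alpha})$. Choose a lift $n\in D(Y_\alpha)$ of $\mu_{t_0}$, and define
a cocycle of $T$ by
\[
m_t=(1-\lambda)^{-1}\bigl(j(\mu_t)-(t-1)n\bigr).
\]
As $T$ is commutative, $(t-1)\mu_{t_0}=(t_0-1)\mu_t$. Hence
\[
\bar m_t=(1-\lambda)^{-1}\bigl((t_0-\lambda)-(t_0-1)\bigr)\mu_t=\mu_t.
\]

The cocycle $c^t-c-\partial m_t$ of $U_{-\alpha}$ now takes values in $K\ev$,
so it vanishes by \eqref{eq:div}. That is,
\[
m_t+t\,c(\alpha(t)x)=c(x)+u_\alpha(x)m_t.
\]
This is the condition for the cocycles $c$ and $m$ to define a cocycle of the
semidirect product $U_{-\alpha}\rtimes T$, namely
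$u_\alpha(x)t\mapsto c(x)+u_\alpha(x)m_t$.

Finally, the inverse image of $Y_\alpha$ in $G$ is the parabolic subgroup
$P\cup P\dot s_\alpha P$. Its unipotent radical $U'$ is normal in it and
contained in $U$, so $U'$ acts trivially on $D(Y_\alpha)$. Since
$P/U'=U_{-\alpha}\rtimes T$, inflation gives the required cocycle of $P$.
\end{proof}

\begin{rema}
The measures $\mu_t$ are a version on $\Qp$ of Mazur's regularised Bernoulli
measures. The proof does not use this interpretation.
\end{rema}

\section{Application to extensions}\label{sec:5}

We record two elementary facts about characters of $T$, and then prove the
theorems of the introduction.

\subsection{Characters of the torus}

Both lemmas are also found in \cite[\S5.1]{H16}.

\begin{lemm}\label{lemm:extT}
We have $\Ext^1_T(\chi',\chi)\neq0$ if and only if $\chi'=\chi$.
\end{lemm}

\begin{proof}
This space is $\Hc(T,K\ev)$. A cocycle satisfies
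$(\psi(t_0)-1)c(t)=(\psi(t)-1)c(t_0)$, so it is a coboundary if
$\psi(t_0)\neq1$ for some $t_0$. If $\psi=1$, all coboundaries are zero, and a
continuous surjection $T\to\Z$ gives a non-zero cocycle.
\end{proof}

\begin{lemm}\label{lemm:centre}
Assume that $G$ has connected centre. If $s_\alpha(\chi)=s_\beta(\chi)$ for
distinct $\alpha,\beta\in\Delta$, then $s_\alpha(\chi)=\chi$.
\end{lemm}

\begin{proof}
We have $s_\gamma(\chi)=\chi\cdot(\chi\circ\gamma^\vee\circ\gamma)^{-1}$ for
every root $\gamma$. Since the centre is connected, there is a cocharacter
$\xi$ with $\langle\alpha,\xi\rangle=1$ and $\langle\beta,\xi\rangle=0$.
Composing $s_\alpha(\chi)=s_\beta(\chi)$ with $\xi$ gives
$\chi\circ\alpha^\vee=1$, hence $s_\alpha(\chi)=\chi$.
\end{proof}

\subsection{Extensions between principal series}

\begin{proof}[Proof of Theorem~\ref{theo:3}]
By Proposition~\ref{prop:cell}(i), we may apply \eqref{eq:les} to
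\eqref{eq:fil}. For $i\geq2$ the last term is zero by
Proposition~\ref{prop:cell}(ii), so
\[
\Hc(P,D(X_{\leq1}))\iso\Hc(P,D(X)).
\]
For $i=1$, the conclusion of Section~\ref{sec:3} gives an exact sequence
\[
0\to\Hc(P,K\ev)\to\Hc(P,D(X_{\leq1}))\to K^{\Delta(\chi',\chi)},
\]
whose last map is given by the residues. By Proposition~\ref{prop:cocycle},
this is the sequence of the theorem.

Let $\chi'\neq\chi$ and $\alpha\in\Delta(\chi',\chi)$. The cocycle of
Proposition~\ref{prop:borel} takes values in
$D(Y_\alpha)\subset D(X_{\leq1})$. Its image in $D(X_{s_\beta})$ is zero for
$\beta\neq\alpha$, and has residue $1$ for $\beta=\alpha$. So the last map is
onto.
\end{proof}

\subsubsection*{The case $F=\Qp$}

\begin{proof}[Proof of Theorem~\ref{theo:1}]
Since $s_\alpha(\theta)=\theta-\alpha$ for $\alpha\in\Delta$, we have
\[
\Delta(\chi'_\theta,\chi_\theta)=\{\alpha\in\Delta\mid\chi'=s_\alpha(\chi)\}.
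\]
If $\chi'\neq\chi$, Theorem~\ref{theo:3} and Lemma~\ref{lemm:extT} show that
the dimension of $\Ext^1_G(I(\chi'_\theta),I(\chi_\theta))$ is the cardinality
of this set, which is at most $1$ by Lemma~\ref{lemm:centre}. If $\chi'=\chi$,
this $\Ext^1_G$ contains $\Ext^1_T(\chi_\theta,\chi_\theta)\neq0$, with
equality when the set is empty. This proves (i), (ii) and (iii).
\end{proof}

\subsubsection*{The case $F\neq\Qp$}

\begin{proof}[Proof of Theorem~\ref{theo:2}]
Here $\Delta(\chi',\chi)$ is empty, so Theorem~\ref{theo:3} gives
$\Ext^1_T(\chi',\chi)\iso\Ext^1_G(I(\chi'),I(\chi))$. We conclude by
Lemma~\ref{lemm:extT}.
\end{proof}

\appendix
\numberwithin{equation}{section}

\section{Shapiro's lemma for unitary representations}

We check that the usual proof of Shapiro's lemma applies to our
representations. For a representation $R$ of $P$, let $\Ind R$ be the space of
continuous $f:G\to R$ with $f(gb)=b^{-1}f(g)$ for $b\in P$. Since $X$ is
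compact, it is a representation of $G$ for the supremum norm. The map
$\ev:\Ind R\to R$ is $P$-equivariant, and $f\mapsto f\circ\sigma$ identifies
$\Ind R$ with the space of continuous maps $X\to R$.

\begin{lemmapp}\label{lemm:shapiro}
For a representation $V$ of $G$, restriction to $P$ followed by push-out along
$\ev:I(\chi)\to\chi$ is an isomorphism
\[
\Ext^1_G(V,I(\chi))\iso\Ext^1_P(V,\chi).
\]
For $V=I(\chi')$, it sends the induction of an extension of $\chi'$ by $\chi$
to the pull-back of that extension along $\ev:I(\chi')\to\chi'$.
\end{lemmapp}

\begin{proof}
The map is linear, and we construct its inverse. An extension
$0\to\chi\to\F\to V\to0$ of representations of $P$ splits as a sequence of
Banach spaces, by Hahn--Banach. So $0\to I(\chi)\to\Ind\F\to\Ind V\to0$ is
exact. Let $\Psi(\F)$ be its pull-back along the $G$-map $\iota:V\to\Ind V$
given by $\iota(v)(g)=g^{-1}v$.

Evaluation at $1$ gives a $P$-map $\Psi(\F)\to\F$ which induces $\ev$ on
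$I(\chi)$ and the identity on $V$. Hence $\F$ is the push-out of $\Psi(\F)$.
Conversely, let $\E$ be an extension of $V$ by $I(\chi)$, with push-out
$q:\E\to\F$. Then $e\mapsto(g\mapsto q(g^{-1}e))$ is a $G$-map $\E\to\Ind\F$
which induces the identity on $I(\chi)$ and $\iota$ on $V$. Hence
$\E\cong\Psi(\F)$.

If $R$ is an extension of $\chi'$ by $\chi$, then $\ev:\Ind R\to R$ is a
morphism of extensions inducing $\ev$ at both ends. This gives the last
assertion.
\end{proof}

\begin{thebibliography}{HMS25}

\bibitem[Ber10]{Ber} L.~Berger, \emph{Repr\'esentations modulaires de
$\GL_2(\Qp)$ et repr\'esentations galoisiennes de dimension $2$},
Ast\'erisque 330 (2010).

\bibitem[BZ77]{BZ} I.~N.~Bernstein and A.~V.~Zelevinsky, \emph{Induced
representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup.
10 (1977).

\bibitem[BH15]{BH} C.~Breuil and F.~Herzig, \emph{Ordinary representations of
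$G(\Qp)$ and fundamental algebraic representations}, Duke Math. J. 164 (2015).

\bibitem[BP12]{BP} C.~Breuil and V.~Pa\v{s}k\=unas, \emph{Towards a modulo $p$
Langlands correspondence for $\GL_2$}, Mem. Amer. Math. Soc. 216 (2012).

\bibitem[Col10]{Col} P.~Colmez, \emph{Repr\'esentations de $\GL_2(\Qp)$ et
$(\varphi,\Gamma)$-modules}, Ast\'erisque 330 (2010).

\bibitem[Eme10]{Em} M.~Emerton, \emph{Ordinary parts of admissible
representations of $p$-adic reductive groups II. Derived functors},
Ast\'erisque 331 (2010).

\bibitem[Hau16]{H16} J.~Hauseux, \emph{Extensions entre s\'eries principales
$p$-adiques et modulo $p$ de $G(F)$}, J. Inst. Math. Jussieu 15 (2016);
arXiv:1307.1818.

\bibitem[Hau17]{H17} J.~Hauseux, \emph{Compl\'ements sur les extensions entre
s\'eries principales $p$-adiques et modulo $p$ de $G(F)$}, Bull. Soc. Math.
France 145 (2017), 161--192.

\bibitem[Hey23]{Hey} C.~Heyer, \emph{The geometrical lemma for smooth
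representations in natural characteristic}, arXiv:2303.14721.

\bibitem[HMS25]{HMS} M.~Hoff, S.~D.~Meier and M.~Spie\ss, \emph{On the right
derived functors of ordinary parts}, with an appendix joint with C.~Heyer,
arXiv:2508.14598.

\bibitem[Jan03]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic
groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Mah58]{Mah} K.~Mahler, \emph{An interpolation series for continuous
functions of a $p$-adic variable}, J. Reine Angew. Math. 199 (1958).

\bibitem[Sch02]{Sch} P.~Schneider, \emph{Nonarchimedean functional analysis},
Springer, 2002.

\bibitem[Vig08]{Vig} M.-F.~Vign\'eras, \emph{S\'erie principale modulo $p$ de
groupes r\'eductifs $p$-adiques}, Geom. Funct. Anal. 17 (2008).

\end{thebibliography}
\end{document}
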